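# The Migdal effect without recoil in the effective field theory of dark matter direct detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter (DM) that scatters off a nucleus can change its spin as well as its momentum. Existing calculations of the Migdal effect keep only the electronic response to the momentum. We derive the leading-order rate in a crystal, including the response to the spin, for any non-relativistic operator and any DM and nuclear spin. Hyperfine interactions add a term to the effective Hamiltonian for eight of the ten standard operators. The resulting excitation probability does not vanish at zero momentum transfer, so the Migdal probability is not universal across operators. We estimate that the new term is small in germanium and matters in thallium and lead compounds. In the rare-earth crystal HoVO₄, published resonance data fix the probability at $7\times10^{-5}$ for a 2.6 meV transition. For the standard spin-dependent operator and DM masses of 2–10 keV, this channel is at least 50–1400 times stronger than a sum-rule ceiling on all recoil signals from the same nuclei above the same threshold, phonons included.

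## 1 Introduction

Astrophysical observations leave the DM mass largely undetermined, and below a GeV an elastic nuclear recoil is too soft for most detectors. The Migdal effect offers another signal, because the collision can excite an electron [1]. In semiconductors its rate has been written in terms of the energy loss function [2] and extended to multiphonon final states [3]. It has also been organized as an effective field theory (EFT) [4], which agrees with the Born–Oppenheimer expansion [5]. Recent studies treat crystal anisotropy [6] and, for atoms, the finite duration of the collision [7].

General DM–nucleon operators [8] have been applied to the Migdal effect in atoms [9]. Berghaus, Essig and McDuffie [10] carried all ten dimension-six operators over to semiconductors. They found that the rate is a product of a nuclear form factor, a vibrational structure factor and one electronic probability common to all operators. For lighter DM, spin-dependent scattering has been computed through phonon production [11]. In all of these calculations the excitation is driven by the recoil, and its probability falls at least as fast as $q^2$ at small momentum transfer $q$.

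Electrons also couple to the orientation of the nucleus. The electronic state adjusts to the nuclear spin, which is the origin of enhanced nuclear magnetic resonance (NMR) [12]. A sudden spin flip should therefore shake the electrons even when the nucleus does not move. The closest earlier DM work uses hyperfine mixing to detect coherent axion or dark photon fields [13]. Magnetic excitations have also been studied for DM that couples directly to electron spin [14]. To our knowledge, the hyperfine contribution to DM–nucleus scattering has not been calculated.

In this work we calculate it. Section 2 gives the interactions, and Section 3 gives the effective Hamiltonian and the rate. Section 4 applies them to semiconductors and to a rare-earth crystal, and Section 5 concludes. The appendices contain the derivations and two exact checks.

## 2 DM–nucleus and electron–nucleus Hamiltonians

Let $\mathbf X_\ell$, $\mathbf P_\ell$ and $\mathbf I_\ell$ be the position, momentum and spin of nucleus $\ell$, with mass $m_N\gg m_\chi$. Between DM plane waves in unit volume, the interaction is

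$$
W=\sum_\ell e^{i\mathbf q\cdot\mathbf X_\ell}\,O_\ell(\mathbf q,\mathbf v^\perp),\qquad
\mathbf v^\perp=\frac{\mathbf p_i+\mathbf p_f}{2m_\chi}-\frac{\mathbf P_\ell}{m_N},
\tag{2.1}
$$

with $\mathbf q=\mathbf p_i-\mathbf p_f$ and symmetric operator ordering. The matrix $O_\ell$ acts on the DM spin and on the nuclear ground-state multiplet. We split it into tensors of rank $K$ in the nuclear spin:

$$
O=\sum_K O^{(K)},\qquad F^{(K)}=\langle O^{(K)\dagger}O^{(K)}\rangle .
\tag{2.2}
$$

Brackets denote the normalized trace over spins. The sum of the $F^{(K)}$ is the usual operator form factor, with the couplings included. Table 1 lists the rank-one parts for the operators of [8,10], as derived in Appendix A. Higher ranks carry more powers of $q$.

| Operator | $3F^{(1)}/[I(I+1)]$ |
|---|---|
| $\mathcal O_1$, $\mathcal O_{11}$ | $0$ |
| $\mathcal O_3$ | $\lambda_S^2\,(\mathbf q\times\mathbf v^\perp)^2/m_n^2$ |
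| $\mathcal O_4$ | $3C\lambda_S^2$ |
| $\mathcal O_5$ | $C\lambda_L^2\,q^4/2m_n^4$ |
| $\mathcal O_6$ | $C\lambda_S^2\,q^4/m_n^4$ |
| $\mathcal O_7$ | $\lambda_S^2\,(\mathbf v^\perp)^2$ |
| $\mathcal O_8$ | $C\lambda_L^2\,q^2/2m_n^2$ |
| $\mathcal O_9$ | $2C\lambda_S^2\,q^2/m_n^2$ |
| $\mathcal O_{10}$ | $\lambda_S^2\,q^2/m_n^2$ |

**Table 1.** Rank-one form factors at small $q$. Here $m_n$ is the nucleon mass and $C=j_\chi(j_\chi+1)/3$. The couplings enter through $\lambda_S=\sum_{N=p,n}c^{(N)}\langle S_N\rangle/I$ and $\lambda_L=\sum_{N=p,n}c^{(N)}\langle L_N\rangle/I$.

The electrons are described by exact many-body states $|n\rangle$ at the equilibrium nuclear positions, with excitation energies $\omega_n$. They couple to the nuclear displacements $\mathbf u_\ell$ and to the nuclear spins:

$$
V=-\sum_\ell\mathbf u_\ell\cdot\mathbf f_\ell+\sum_\ell h_\ell,\qquad
h=\sum_{L\ge1}h_L=\mathbf I\cdot\mathbf b+\frac{eQ}{2I(2I-1)}\,I_aI_c\,\phi_{ac}+\dots
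\tag{2.3}
$$

The electronic operators are the force $\mathbf f$ on the nucleus, the magnetic hyperfine field $\mathbf b$ in energy units, and the traceless electric field gradient $\phi_{ac}$ [15]. The quadrupole term is present for $I\ge1$. The electron–lattice Hamiltonian of [2,4,10] contains no $h$.

## 3 EFT approach including the nuclear spin

We work to first order in $W$ and in the matrix elements $V_{n0}=\langle n|V|0\rangle$ that change the electronic state. As in [4,10], the lattice Hamiltonian $H_L$ has an arbitrary potential that does not depend on that state. The nuclear spins are unpolarized and uncorrelated. This holds when the temperature is well above their level splittings and well below $\omega=\omega_n$.

The second-order amplitude is the matrix element of (Appendix B)

$$
H_{\rm eff}=\frac1\omega\,[V,W]+\frac1{\omega^2}\,[W,[H_L,V]]+\dots
\tag{3.1}
$$

Reference [10] keeps only the double commutator. The single commutator does not vanish, because $h$ and $O$ act on the same spin. Evaluating both gives

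$$
\boxed{\;(H_{\rm eff})_{n0}=\sum_\ell e^{i\mathbf q\cdot\mathbf X_\ell}\left\{\frac{[(h_\ell)_{n0},O_\ell]}{\omega}-\frac{i\,(\mathbf f_\ell)_{n0}\cdot\mathbf Y_\ell}{m_N\,\omega^2}\right\}\;}
\tag{3.2}
$$

where $\mathbf Y=\mathbf q\,O-\omega\,\partial O/\partial\mathbf v^\perp$.

The second term in braces is the recoil term. The derivative in $\mathbf Y$ is the current term of a velocity-dependent vertex. We keep it for consistency, but none of the results in Section 4 depend on it.

The first term is the subject of this paper. It has no factor of $q/m_N$. It also involves no expansion in the ratio of lattice energy to $\omega$, so it holds for electronic transitions at or below phonon energies. Its relative corrections are of order $h/\omega$.

We now consider one operator at a time and, following [10], average over directions. The two terms in (3.2) then do not interfere (Appendix C). For DM with density $n_\chi$ and velocity $\mathbf v$, the rate per nucleus is

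$$
\boxed{\begin{aligned}
\frac{d\Gamma}{d\omega\,dE}=n_\chi\int\frac{d^3q}{(2\pi)^2}\;&\delta\!\left(\mathbf q\cdot\mathbf v-\frac{q^2}{2m_\chi}-\omega-E\right)S(q,E)\\
&\times\left[\frac{\Phi(\omega)}{m_N^2\,\omega^4}\,\langle\mathbf Y^\dagger\!\cdot\mathbf Y\rangle+\sum_{K\ge1}F^{(K)}\,\Pi_K(\omega)\right].
\end{aligned}}
\tag{3.3}
$$

Here $E$ is the energy given to the lattice, and $S$ is the single-site structure factor, normalized by $\int S\,dE=1$. For the spin-independent part of the recoil term, using the single-site $S$ is the usual incoherent approximation. For the hyperfine term it is exact.

The force spectrum is $\Phi=\frac13\sum_n|\mathbf f_{n0}|^2\delta(\omega-\omega_n)$. In the dielectric description [2] it equals $\frac{4\alpha}{3}\int\frac{d^3k}{(2\pi)^3}Z^2(k)\,{\rm Im}(-1/\epsilon)$. The new probabilities are

$$
\Pi_K(\omega)=\frac{2}{\omega^2}\sum_L(1-\kappa_{KL})\sum_n\big\langle (h_L)_{n0}^\dagger(h_L)_{n0}\big\rangle\,\delta(\omega-\omega_n),
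\tag{3.4}
$$

$$
\kappa_{KL}=(-1)^{2I+K+L}(2I+1)\begin{Bmatrix}I&I&L\\I&I&K\end{Bmatrix}.
\tag{3.5}
$$

Since $\kappa_{0L}=1$, the part of $O$ that ignores the nuclear spin has no hyperfine term. For $K=1$, which covers Table 1,

$$
\Pi_1(\omega)=\frac1{\omega^2}\sum_n\delta(\omega-\omega_n)\left[\frac23\,|\mathbf b_{n0}|^2+\frac{(eQ)^2(2I+3)}{20I^2(2I-1)}\sum_{a,c}|(\phi_{ac})_{n0}|^2\right].
\tag{3.6}
$$

The magnetic part of (3.6) is a material property. It equals $(2/3\pi\omega^2)\sum_a{\rm Im}\,\chi_{aa}(\omega)$, where $\chi$ is the local susceptibility of $\mathbf b$. The same function, evaluated at the Larmor frequency, controls NMR relaxation [16].

For $\mathcal O_4$, $\mathcal O_6$, $\mathcal O_9$ and $\mathcal O_{10}$, the excitation probability per collision becomes

$$
\frac{dP}{d\omega}=\frac{q^2\,\Phi(\omega)}{m_N^2\,\omega^4}+\Pi_1(\omega).
\tag{3.7}
$$

For $\mathcal O_1$ and $\mathcal O_{11}$, only the first term is present. A single electronic factor therefore cannot describe all ten operators. The factorization of [10] is recovered for these six operators when $h=0$.

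## 4 Results

### 4.1 Rate spectrum

Take $\mathcal O_4$, with DM–nucleus cross section $\sigma_N=m_\chi^2F^{(1)}/\pi$, and neglect $E$ in the energy balance. The angular integral in (3.3) leaves the measure $q\,dq$ between $q_\pm=p_i\pm p_f$, where $p_i=m_\chi v$ and $p_f^2=p_i^2-2m_\chi\omega$. The mean of $q^2$ in this measure is $p_i^2+p_f^2$. For $N$ target nuclei,

$$
\frac{dR}{d\omega}=\frac{\rho_\chi N\sigma_N}{m_\chi}\left\langle\sqrt{v^2-\frac{2\omega}{m_\chi}}\left[\Pi_1(\omega)+\frac{2m_\chi(m_\chi v^2-\omega)\,\Phi(\omega)}{m_N^2\,\omega^4}\right]\right\rangle_{\!v},
\tag{4.1}
$$

where the halo average runs over speeds above threshold. At fixed $\sigma_N$ and away from threshold, the recoil rate scales as $m_\chi$ and the hyperfine rate as $1/m_\chi$.

For an ordinary semiconductor we give only an order-of-magnitude estimate. Keep the contact interaction $\mathbf b=A_s\mathbf s$ on one valence $s$ orbital, with occupation $n_s$ per spin state, and treat the electrons as independent. Since $\sum_a{\rm Tr}\,s_a^2=3/2$, Eq. (3.6) gives

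$$
P_{\rm hf}\equiv\int\Pi_1\,d\omega=A_s^2\,n_s(1-n_s)\,\overline{\omega^{-2}},
\tag{4.2}
$$

where the bar averages over the transitions. We take $n_s(1-n_s)\sim0.2$ and $\omega\sim8$ eV. For the recoil probability we use the dipole estimate $P_{\rm rec}\sim10\,(q/\alpha m_N)^2$. Table 2 gives the momentum $q_\times$ below which the hyperfine term is the larger one.

| Nucleus | $\lvert A_s\rvert$ [GHz] | $P_{\rm hf}$ | $q_\times$ [keV] |
|---|---|---|---|
| ²⁹Si | 4.6 | $1\times10^{-12}$ | 0.1 |
| ⁷³Ge | 2.4 | $3\times10^{-13}$ | 0.1 |
| ¹¹⁵In | 20 | $2\times10^{-11}$ | 1 |
| ²⁰⁷Pb | 82 | $4\times10^{-10}$ | 10 |
| ²⁰⁵Tl | 184 | $2\times10^{-9}$ | 20 |

**Table 2.** Order-of-magnitude estimates for semiconductors, using the atomic constants of [17].

Depositing a few eV requires $q\ge\omega/v\gtrsim1$ keV. The correction in silicon and germanium should thus be at the percent level or below. It is also positive, so the EDELWEISS limits of [10] on $\mathcal O_4$, $\mathcal O_6$, $\mathcal O_9$ and $\mathcal O_{10}$ remain valid. In lead and thallium compounds the two terms can be comparable for DM masses of several MeV.

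### 4.2 Direct detection projections

Because $\Pi_1\propto1/\omega^2$, the largest effect is in crystals with soft electronic excitations. We compare it with an upper bound on all recoil signals, which needs no phonon model.

**A ceiling on recoil signals.** Set $h=0$ and take one of $\mathcal O_4$, $\mathcal O_6$, $\mathcal O_9$, $\mathcal O_{10}$. The nuclear spins decouple. The rate is then fixed by the single-site structure factor $S_{\rm tot}(q,E)$ of the whole crystal, electrons included. At zero temperature this function is non-negative, vanishes for $E<0$, and has first moment $q^2/2m_N$ (Appendix D). Hence

$$
\int_\Delta^\infty S_{\rm tot}(q,E)\,dE\le\frac{q^2}{2m_N\Delta}.
\tag{4.3}
$$

The rate for depositing at least $\Delta$ obeys

$$
\Gamma_{\rm rec}\le\frac{n_\chi}{2\pi v}\int_{q_-}^{q_+}q\,dq\;F^{(1)}(q)\,\frac{q^2}{2m_N\Delta},
\tag{4.4}
$$

with $q_\pm$ evaluated at $\omega=\Delta$. This bounds single phonons, multiphonons and the recoil Migdal effect together. The sum rule is Placzek's, and sum rules have been used to bound DM–electron rates in a similar way [18].

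Now let a hyperfine transition at energy $\Delta$ have probability $P$. At the momenta considered below, $S(q,E)\simeq\delta(E)$. The hyperfine rate is then the integral in (4.4) with $q^2/2m_N\Delta$ replaced by $P$. Defining $q_*^2=2m_N\Delta P$, we find

$$
\frac{\Gamma_{\rm hf}}{\Gamma_{\rm rec}}\ge\frac{q_*^2}{p_i^2+p_f^2}\quad(\mathcal O_4),\qquad
\frac{\Gamma_{\rm hf}}{\Gamma_{\rm rec}}\ge\frac{q_*^2}{(p_i+p_f)^2}\quad(\mathcal O_6,\mathcal O_9,\mathcal O_{10}).
\tag{4.5}
$$

Both denominators increase with $v$. Evaluating them at the largest halo speed gives bounds that hold for every speed distribution.

**Rare-earth ions.** Within the lowest multiplet of a rare-earth ion, $\mathbf b=A_J\mathbf J$ [15]. We treat the ions as independent and assume a non-magnetic singlet ground state. The weights $w_n=|\mathbf J_{n0}|^2$ of the crystal-field levels then sum to $J(J+1)$. The magnetic term of (3.6) excites level $n$ with probability

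$$
P_n=\frac23\,\frac{A_J^2\,w_n}{\omega_n^2}.
\tag{4.6}
$$

The quadrupole term can only increase this.

The weights are constrained by NMR. The second-order cross term between $A_J\mathbf I\cdot\mathbf J$ and the electronic Zeeman energy shifts the nuclear gyromagnetic ratio along axis $a$ by [12]

$$
\delta\gamma_a=2g_J\mu_BA_J\sum_n\frac{|(J_a)_{n0}|^2}{\omega_n}.
\tag{4.7}
$$

The Cauchy–Schwarz inequality, $(\sum w_n/\omega_n)^2\le\sum w_n\sum w_n/\omega_n^2$, gives

$$
\sum_nP_n\ge\frac{\left(\sum_a\delta\gamma_a\right)^2}{6\,g_J^2\mu_B^2\,J(J+1)}.
\tag{4.8}
$$

A static resonance measurement therefore bounds the Migdal probability from below.

**HoVO₄.** Natural holmium is entirely ¹⁶⁵Ho, with $I=7/2$. The ion has $J=8$, $g_J=5/4$ and $A_J=812$ MHz [15]. In HoVO₄ the ground state is a singlet. The first excited level is a doublet at $\Delta=21\ {\rm cm}^{-1}=2.6$ meV, and the next levels lie at $\Delta_2=47\ {\rm cm}^{-1}$ [19]. The measured enhancement along each of the two transverse axes is $\delta\gamma/2\pi\simeq1.52$ GHz/T [20].

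Equation (4.7) then gives $A_J\sum_nw_n/\omega_n\ge0.087$, and (4.8) gives $\sum_nP_n\ge7\times10^{-5}$.

Nearly all of this lies in the first doublet. With $A_J/\Delta=1.29\times10^{-3}$, its weight $w$ must satisfy

$$
67.4\le\Delta\sum_n\frac{w_n}{\omega_n}\le w+(72-w)\frac{\Delta}{\Delta_2}.
\tag{4.9}
$$

Hence $63\le w\le72$, and (4.6) gives $P=(7\text{–}8)\times10^{-5}$. The uncertainty of about $1\ {\rm cm}^{-1}$ in $\Delta$ changes this by roughly 10%.

The expansion parameter is $h/\Delta\simeq0.025$. The nuclear level splittings are of order $h^2/\Delta\sim20$ mK, so our assumptions hold at temperatures of about 0.1–1 K.

We adopt $P=7\times10^{-5}$ and $m_N=153.6$ GeV, which give $q_*=237$ eV. With the maximum speed of 740 km/s used in [10], the transition opens at $m_\chi=0.85$ keV. Table 3 evaluates (4.5).

| $m_\chi$ [keV] | $\mathcal O_4$ | $\mathcal O_6$, $\mathcal O_9$, $\mathcal O_{10}$ |
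|---|---|---|
| 2 | 1400 | 740 |
| 5 | 200 | 100 |
| 10 | 48 | 24 |
| 30 | 5 | 2.5 |

**Table 3.** Lower bounds on the ratio of the hyperfine rate to the total recoil-induced rate on holmium, for a threshold just below 2.6 meV. They hold for any speed distribution ending at 740 km/s.

These bounds are conservative, because (4.3) places the entire sum rule at threshold.

The same ceiling allows a comparison with other targets. Per kilogram and at equal nuclear cross section, it scales as the number of spin-carrying nuclei divided by their mass. Relative to holmium in HoVO₄, it is 0.7 for natural germanium, 9 for GaAs and 34 for sapphire. At 2–5 keV the hyperfine channel therefore exceeds the ceiling for each of these materials as well.

As an absolute benchmark, take $m_\chi=10$ keV, $\rho_\chi=0.4$ GeV/cm³ and a single speed of 330 km/s. One kilogram of HoVO₄ contains $2.15\times10^{24}$ holmium nuclei. Equation (4.1) gives three events per kg-year at

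$$
\sigma_N\simeq6\times10^{-40}\ {\rm cm}^2.
\tag{4.10}
$$

Since ¹⁶⁵Ho has an unpaired proton, it mainly tests proton couplings. The projection assumes no background and a meV threshold, which has not yet been achieved in a bulk target.

#### Scattering in the Earth

At the cross section (4.10), even $10^{23}$ scatterers per cm³ give a mean free path above $10^{16}$ cm. Shielding is negligible.

#### Constraints from the UV

The hyperfine term requires no DM coupling beyond those in Table 1. The mediator bounds discussed in [10,11] therefore apply unchanged, and they are severe at these masses. We do not claim that (4.10) reaches parameter space left open by those bounds.

## 5 Summary and discussion

The leading-order Migdal Hamiltonian of a crystal has a hyperfine term in addition to the recoil term. Equations (3.2)–(3.6) give it for arbitrary operators and spins. It contributes for all standard operators except $\mathcal O_1$ and $\mathcal O_{11}$, and it survives at zero momentum transfer. It also remains valid when the electronic energy is not large compared with phonon energies.

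The effect is too small to change present germanium limits, and we derive no new experimental exclusion. It is the dominant signal for keV-scale spin-dependent DM in HoVO₄, where measured resonance data put it up to three orders of magnitude above any recoil-induced rate on the same nuclei.

Two extensions would be useful. A first-principles calculation of $\Pi_1$ would replace the estimates in Table 2. Polarized nuclei, for which different sites can interfere, need a separate treatment.

## A Definitions and identities

The operators of [8,10] are $\mathcal O_1=1$ and, with $\tilde{\mathbf q}=\mathbf q/m_n$,

$$
\begin{aligned}
\mathcal O_3&=i\mathbf S_n\cdot(\tilde{\mathbf q}\times\mathbf v^\perp), &\mathcal O_4&=\mathbf S_\chi\cdot\mathbf S_n, &\mathcal O_5&=i\mathbf S_\chi\cdot(\tilde{\mathbf q}\times\mathbf v^\perp),\\
\mathcal O_6&=(\mathbf S_\chi\cdot\tilde{\mathbf q})(\mathbf S_n\cdot\tilde{\mathbf q}), &\mathcal O_7&=\mathbf S_n\cdot\mathbf v^\perp, &\mathcal O_8&=\mathbf S_\chi\cdot\mathbf v^\perp,\\
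\mathcal O_9&=i\mathbf S_\chi\cdot(\mathbf S_n\times\tilde{\mathbf q}), &\mathcal O_{10}&=i\mathbf S_n\cdot\tilde{\mathbf q}, &\mathcal O_{11}&=i\mathbf S_\chi\cdot\tilde{\mathbf q}.
\end{aligned}
$$

In the nuclear ground multiplet, the projection theorem replaces the coupling-weighted sum of nucleon spins by $\lambda_S\mathbf I$. At first order in $q$, the internal convection current becomes $\lambda_L\,\mathbf q\times\mathbf I/2m_n$, up to a phase. This current supplies the rank-one parts of $\mathcal O_5$ and $\mathcal O_8$.

Thus $O^{(1)}=\mathbf G\cdot\mathbf I$, where $\mathbf G$ acts only on the DM spin, and

$$
F^{(1)}=\frac{I(I+1)}{3}\,\langle\mathbf G^\dagger\cdot\mathbf G\rangle .
$$

Using $\langle S_{\chi a}S_{\chi c}\rangle=C\delta_{ac}$ gives Table 1. Its entries are the small-$q$ limits of the $\Sigma'$, $\Sigma''$ and $\Delta$ responses of [8], evaluated with the inelastic $\mathbf v^\perp$.

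## B Effective Hamiltonian

Let $|\lambda\rangle$ label states of the lattice and the nuclear spins, with energies $E_\lambda$. We neglect the spin splittings compared with $\omega$. After using energy conservation, the two time orderings give

$$
\mathcal M=\sum_\lambda\left[\frac{\langle\lambda_f|V_{n0}|\lambda\rangle\langle\lambda|W|\lambda_i\rangle}{\omega+E_{\lambda_f}-E_\lambda}-\frac{\langle\lambda_f|W|\lambda\rangle\langle\lambda|V_{n0}|\lambda_i\rangle}{\omega+E_\lambda-E_{\lambda_i}}\right].
\tag{B.1}
$$

Define $\tilde V$ by $\omega\tilde V+[H_L,\tilde V]=V_{n0}$. Its matrix elements are $\langle\lambda'|V_{n0}|\lambda\rangle/(\omega+E_{\lambda'}-E_\lambda)$, so

$$
\mathcal M=\langle\lambda_f|[\tilde V,W]|\lambda_i\rangle .
\tag{B.2}
$$

Iterating gives $\tilde V=V_{n0}/\omega-[H_L,V_{n0}]/\omega^2+\dots$, which is (3.1).

The hyperfine part of $V$ commutes with $H_L$. For it the series terminates, and $\tilde V=\sum_\ell(h_\ell)_{n0}/\omega$. Only the commutator on a single site survives, which gives the first term of (3.2).

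For the force part, $[H_L,\mathbf u]=-i\mathbf P/m_N$ gives

$$
\tilde V=-\sum_\ell(\mathbf f_\ell)_{n0}\cdot\left(\frac{\mathbf u_\ell}{\omega}+\frac{i\mathbf P_\ell}{m_N\omega^2}\right)+\dots
\tag{B.3}
$$

The commutators $[\mathbf P_\ell,W_\ell]=\mathbf q\,W_\ell$ and $[\mathbf u_\ell,W_\ell]=-(i/m_N)\,\partial W_\ell/\partial\mathbf v^\perp$ then give the second term of (3.2).

As a check on the relative sign in $\mathbf Y$, take $O=\mathbf q\cdot\mathbf v^\perp$. The continuity equation requires its on-shell amplitude to vanish. Indeed $\mathbf q\cdot\mathbf v^\perp=\omega$ on shell, so $\mathbf Y=0$.

## C Spin-averaged matrix element

**Different sites.** The commutator $[h,O]$ is traceless in the spin space of its own nucleus. For uncorrelated, unpolarized spins, its product with any amplitude from another site averages to zero. The lattice sum for the hyperfine term therefore gives the single-site structure factor.

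**Interference on one site.** The cross term is proportional to

$$
\sum_n\delta(\omega-\omega_n)\,(f_a)^*_{n0}\,\langle Y_a^\dagger[h_{n0},O]\rangle .
$$

The orientation average keeps only $L=1$ and makes $f_a^*b_c$ proportional to $\delta_{ac}$. What remains is $\langle Y_a^\dagger[I_a,O]\rangle$.

This is a rotationally invariant function of $\mathbf q$ and $\mathbf v^\perp$, so it is even when both vectors are reversed. But $O$ has a definite parity under that reversal, and $\mathbf Y$ has the opposite parity. The function is therefore also odd, and it vanishes.

For $\mathcal O_4$, $\mathcal O_6$, $\mathcal O_9$ and $\mathcal O_{10}$, a stronger statement holds. Any amplitude computed with $h=0$ is $O$ times a spin-independent factor. Its interference with the hyperfine term is proportional to

$$
\langle G_a^\dagger G_c\rangle\,{\rm Tr}\big(h_{n0}[I_c,I_a]\big).
$$

This is zero because the first factor is symmetric in $a$ and $c$. The hyperfine rate thus adds to the full recoil rate even inside the phonon band, as used in Section 4.2.

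**The hyperfine square.** Expand $O$ in nuclear spin tensors $T^K_M$, normalized by $\sum_MT^{K\dagger}_MT^K_M=\sum_MT^K_MT^{K\dagger}_M=1$. By Schur orthogonality, the orientation average removes cross terms between different $(K,M)$ and weights all $M$ equally.

The map $X\mapsto\sum_MT^{K\dagger}_MXT^K_M$ commutes with rotations. Each rank occurs once among the matrices acting on spin $I$, so the map multiplies a rank-$L$ matrix by a number. Standard recoupling [21] identifies this number as $\kappa_{KL}$ in (3.5).

Expanding the squared commutator gives two direct terms and two exchange terms:

$$
\sum_M\big\langle[h,T^K_M]^\dagger[h,T^K_M]\big\rangle=2\sum_L(1-\kappa_{KL})\,\langle h_L^\dagger h_L\rangle .
\tag{C.1}
$$

The golden rule then gives (3.3) and (3.4).

For $K=1$, the identity $\sum_a[I_a,[I_a,h_L]]=L(L+1)h_L$ shows directly that

$$
2(1-\kappa_{1L})=\frac{L(L+1)}{I(I+1)} .
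$$

Equation (3.6) follows from the traces

$$
\langle|\mathbf I\cdot\mathbf b|^2\rangle=\frac{I(I+1)}{3}|\mathbf b|^2,\qquad
\langle|I_aI_c\phi_{ac}|^2\rangle=\frac{I(I+1)(2I-1)(2I+3)}{30}\sum_{a,c}|\phi_{ac}|^2 .
$$

## D Sum rule and an exactly solvable model

**Sum rule.** Let $H$ be the full crystal Hamiltonian, with the spin of the chosen nucleus entering only through $h$. Define $\mathcal A_a=e^{i\mathbf q\cdot\mathbf X}I_a/\sqrt{I(I+1)}$. In a stationary state, the mean energy transferred by this operator is $\bar E=\sum_a\langle\mathcal A_a^\dagger[H,\mathcal A_a]\rangle$. Here the brackets denote the expectation value in that state.

The kinetic term contributes $q^2/2m_N$, because $\langle\mathbf P\rangle=0$. The spin term follows from $\sum_aI_a[h_L,I_a]=-\frac12L(L+1)h_L$. Therefore, exactly,

$$
\bar E=\frac{q^2}{2m_N}-\sum_L\frac{L(L+1)}{2I(I+1)}\,\langle h_L\rangle .
\tag{D.1}
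$$

For $h=0$ this is the first moment used in (4.3).

For a singlet electronic ground state with its nuclear sublevels equally weighted, second-order perturbation theory gives

$$
\langle h_L\rangle=-2\sum_n\frac{\langle(h_L)^\dagger_{n0}(h_L)_{n0}\rangle}{\omega_n}.
$$

The last term of (D.1) then equals $\int\omega\,\Pi_1\,d\omega$. This confirms the normalization of (3.6), and it shows that the exact sum rule requires the hyperfine term.

**Exact model.** Take a fixed ion with a singlet $|0\rangle$ and a triplet $|a\rangle$:

$$
H=\Delta\sum_a|a\rangle\langle a|+\beta\sum_aI_a\big(|a\rangle\langle0|+|0\rangle\langle a|\big).
$$

The state $|0,m\rangle$ mixes only with $|\tilde m\rangle=\sum_a|a\rangle\,I_a|m\rangle/\sqrt{I(I+1)}$. The exact ground states are

$$
\cos\theta\,|0,m\rangle-\sin\theta\,|\tilde m\rangle,\qquad\tan2\theta=\frac{2\beta\sqrt{I(I+1)}}{\Delta}.
$$

Since $\sum_aI_aI_cI_a=[I(I+1)-1]\,I_c$, the operator $I_c$ acts within these states as $[1-\sin^2\theta/I(I+1)]\,I_c$. By completeness, the excitation probability at $q=0$ is

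$$
P=1-\left[1-\frac{\sin^2\theta}{I(I+1)}\right]^2=\frac{2\beta^2}{\Delta^2}+O(\beta^4).
\tag{D.2}
$$

Equation (3.6) gives $\frac23\cdot3\beta^2/\Delta^2$, in agreement. The recoil term gives zero.
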